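\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Cluster Vertex Deletion on Chordal Graphs\\ via Flows and Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Li [arXiv, 2026] solved cluster vertex deletion on chordal graphs in $O(n^7)$ time. We reduce this to $nm^{1+o(1)}\le n^{3+o(1)}$ for polynomially bounded integer weights, and to $O(m^2\log^2 n)$ arithmetic operations for arbitrary weights. We solve the unweighted problem in matrix multiplication time, $O(n^{\omega})=O(n^{2.372})$ in expectation, and deterministically in $m^{3/2+o(1)}$ time. The algorithms compute an optimal solution of a dual covering problem, which also yields an exact linear programming formulation of size $O(nm)$.
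\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph with vertex set $V$, $n$ vertices, $m$ edges, and weights $w:V\to\mathbb Q$. Functions on vertices are extended to sets by summation, and $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. Components can be treated separately, so we assume that $G$ is connected and $n\ge2$; thus $n=O(m)$. We fix a constant $\omega>2$ larger than the exponent of matrix multiplication in characteristic zero. One may take $\omega=2.372$~\cite{alman}. A recent preprint~\cite{openai} announces that every $\omega>9/4$ is admissible, but we do not rely on it.

The \emph{cluster vertex deletion} problem asks for a vertex set of minimum weight whose removal leaves a disjoint union of cliques. Following Cao and Li~\cite{caoli}, we work with the complementary set. A \emph{solution} is a set $S\subseteq V$ such that every component of $G[S]$ is a clique. These components are its \emph{clusters}, and $\psi(G)$ is the maximum weight of a solution.

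A graph is \emph{chordal} if all its induced cycles are triangles. Whether the problem is tractable on chordal graphs was asked in~\cite{aprile,cao18,chakraborty,hsieh}. Cao et al.~\cite{cao18} settled split graphs and interval graphs. Chakraborty et al.~\cite{chakraborty} gave an $O(m^2n)$-time algorithm for well-partitioned chordal graphs, based on weighted bipartite vertex cover. Cao and Li~\cite{caoli} then answered the question. They proved that the best value of a solution with a prescribed cluster is a supermodular function of that cluster, and they combined submodular minimization with dynamic programming on a clique tree. Their bound is $O(n^7)$, which they remark can likely be lowered; we know of no later improvement. The chordal case has since served as a subroutine in the work of Fiorini et al.~\cite{fiorini}.

\paragraph{Our contribution.}
We show that a nearly linear number of maximum flows suffices.

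\begin{theorem}\label{thm:weighted}
Cluster vertex deletion on chordal graphs reduces, in $O(nm\log^2n)$ time, to $O(n\log^2n)$ maximum flow computations in networks with $O(n)$ nodes and $O(m)$ arcs. It can be solved deterministically in $nm^{1+o(1)}$ time for polynomially bounded integer weights, and with $O(m^2\log^2n)$ arithmetic operations for arbitrary rational weights.
\end{theorem}

With unit weights, we go well below the cost of one flow per vertex.

\begin{theorem}\label{thm:unweighted}
Unweighted cluster vertex deletion on chordal graphs can be solved
\begin{enumerate}
\item[(i)] by a Las Vegas algorithm in $O(n^\omega)$ expected time;
\item[(ii)] deterministically in $(\kappa m)^{1+o(1)}\le m^{3/2+o(1)}$ time, where $\kappa$ is the size of a largest clique.
\end{enumerate}
\end{theorem}

If the exponent of matrix multiplication is $2$, then (i) gives almost linear time on dense graphs. We do not prove a matching lower bound for Theorem~\ref{thm:weighted}, and whether the weighted problem can be solved in $O(n^{3-\varepsilon})$ time remains open. Section~\ref{sec:split} shows that such an algorithm, even for split graphs, would give a subcubic algorithm for rooted Steiner connectivity in vertex-weighted digraphs.

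Both theorems rest on a dual description of $\psi(G)$.

\begin{theorem}\label{thm:dual}
Let $G$ be chordal.
\begin{enumerate}
\item[(i)] For integer weights, $\psi(G)$ is the least $k$ for which there are cliques $Q_1,\dots,Q_k$, repetitions allowed, such that every clique $C$ intersects at least $w(C)$ of them.
\item[(ii)] The convex hull of the incidence vectors of the solutions is a projection of a polyhedron described by $O(nm)$ linear constraints.
\end{enumerate}
\end{theorem}

Part (i) combines two known ideas. The graph whose vertices are the cliques of $G$, two being adjacent when they intersect or are joined by an edge, is chordal by a theorem of Cameron and Hell~\cite{cameron}. Frank's primal--dual algorithm~\cite{frank} finds a maximum-weight independent set in it. Related auxiliary graphs have been used for co-2-plexes and co-3-plexes~\cite{plex2,plex3}. Here the auxiliary graph is exponentially large, and our task is to run Frank's algorithm without constructing it.

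In terms of the dual variables, the supermodular objective of Cao and Li becomes a linear function minus a coverage function, so a minimum cut maximizes it. There are $n+m$ such cut problems. We group them along the heavy paths of a tree and solve each group by a parametric method. For unit weights, we instead turn the dual constraints into $n$ matching problems, arranged so that neighboring problems differ in only two vertices. A single algebraic recursion then handles all of them.

\section{Split graphs}\label{sec:split}

Nothing later depends on this section. It explains where the factor $n$ in Theorem~\ref{thm:weighted} comes from.

Suppose that $V$ is partitioned into a clique $K$ and an independent set $I$, and that the weights are positive. An optimal solution consists of a set $C\subseteq K$, the set $I\setminus N(C)$, and possibly one more vertex $u\in I$ with $C\subseteq N(u)$. For a fixed $u$, choosing $C$ is a bipartite vertex cover problem; compare~\cite{cao18,chakraborty}. The choices of $u$ can encode flow problems with different sinks.

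An instance of \emph{rooted Steiner connectivity} is a digraph whose vertices are a root $r$, a nonempty set $U$ of terminals, and a set $X$ with positive integer weights $c$. No arc leaves $U$, and no arc goes from $r$ to $U$. The task is to compute $\min_{u\in U}\lambda(u)$, where $\lambda(u)$ is the least weight of a subset of $X$ meeting all paths from $r$ to $u$. For dense digraphs we know no better worst-case bound than one maximum flow per terminal, although the cubic bound has been beaten for the global minimum vertex cut~\cite{cmt}.

\begin{proposition}
Rooted Steiner connectivity on $\nu$ vertices reduces in $O(\nu^2)$ time to one instance of cluster vertex deletion on a split graph with $O(\nu)$ vertices and integer weights $O(\nu^2(c(X)+1))$.
\end{proposition}
\begin{proof}
Let $X_0$ consist of the vertices of $X$ that are not out-neighbors of $r$, and let $N^-(\cdot)$ denote the set of all in-neighbors. Then
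\begin{equation}\label{eq:steiner}
\lambda(u)=\min_{Z\subseteq X_0}c\bigl(N^-(Z\cup\{u\})\setminus Z\bigr).
\end{equation}
Indeed, each set on the right lies in $X$ and separates $r$ from $u$. Conversely, given a separator, take for $Z$ the vertices of $X$ that still reach $u$ after its removal.

Take the clique $X_0\cup U\cup\{z\}$, where $z$ is new, and the independent set $\{\bar x:x\in X\cup U\}$. Join $x\in X_0$ to $\bar x$. Join $x\in X_0\cup U$ to $\bar a$ for each in-neighbor $a$ of $x$. For $u\in U$, join $\bar u$ to $X_0\cup\{u,z\}$. Give $x\in X_0$ the weight $c(x)$, and give $\bar x$ the weight $c(x)$ for $x\in X$. With $M=2c(X)+1$, put
\[
w(u)=M,\qquad w(\bar u)=(|U|+1)M\quad(u\in U),\qquad w(z)=(|U|+1)^2M.
\]

An optimal solution contains $z$, which outweighs all other vertices together. It then contains at most one $\bar u$ with $u\in U$. It does contain one, since $w(\bar u)>2c(X)+|U|M$. This excludes the terminals other than $u$, and $u$ is present since $M>2c(X)$. The solution therefore consists of a cluster $Z\cup\{z,u,\bar u\}$ with $Z\subseteq X_0$, together with the vertices $\bar x$ for $x\in X\setminus(Z\cup N^-(Z\cup\{u\}))$. Every set of this form is a solution, and its weight is
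\[
w(z)+w(\bar u)+M+c(X)-c\bigl(N^-(Z\cup\{u\})\setminus Z\bigr).
\]
By~\eqref{eq:steiner}, $\psi$ is a known constant minus $\min_u\lambda(u)$.
\end{proof}

\section{Chordal graphs}\label{sec:weighted}

This section proves Theorem~\ref{thm:weighted}, assuming Lemma~\ref{lem:pick}, whose proof is in Section~\ref{sec:dual}. Number the vertices $1,\dots,n$ by a perfect elimination ordering, which can be found in linear time~\cite{rtl}. This means that
\[
K(u)=\{u\}\cup\{v\in N(u):v>u\}
\]
is a clique for every $u$. Removing a vertex whose neighborhood is a clique preserves connectivity, so every $u<n$ has a larger neighbor. Call the smallest one the \emph{parent} $p(u)$. This defines a tree rooted at $n$. Let $A(u)$ be the set of ancestors of $u$, including $u$, and for $v\in A(u)$ let $P(u,v)$ be the tree path from $u$ to $v$, including its ends. Put
\[
T(v)=\{u:v\in K(u)\},\qquad T(C)=\bigcup_{v\in C}T(v).
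\]
Thus $T(v)$ consists of $v$ and its smaller neighbors, and $\sum_u|K(u)|=\sum_v|T(v)|=n+m$. The following facts are standard.

\begin{proposition}\label{prop:tree}
\begin{enumerate}
\item[(i)] If $v\in K(u)$, then $v\in A(u)$, and $v\in K(x)$ for all $x\in P(u,v)$.
\item[(ii)] A nonempty clique $C$ lies in $K(\min C)$, and $T(C)$ is a subtree with top $\max C$.
\item[(iii)] Two cliques $C,C'$ are disjoint and have no edge between them if and only if $T(C)\cap T(C')=\emptyset$.
\end{enumerate}
\end{proposition}
\begin{proof}
The clique $K(u)\setminus\{u\}$ has smallest vertex $p(u)$, so it lies in $K(p(u))$. Iterating gives (i). Hence $T(v)$ is a subtree with top $v$. For $v\in C$ these subtrees all contain $\min C$, which gives (ii). Finally, two vertices lie in a common $K(u)$ exactly when they are equal or adjacent.
\end{proof}

A \emph{cover} is a nonnegative function $y$ on $V$ with $y(T(C))\ge w(C)$ for every clique $C$. A clique $C$ is \emph{tight for $v$} if $\max C=v$ and $y(T(C))=w(C)$.

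\begin{lemma}\label{lem:pick}
Let $y$ be a cover. Scan $v=n,\dots,1$. Whenever $y(v)>0$ and $v\notin T(C)$ for all cliques $C$ picked so far, pick a clique that is tight for $v$. The sets $T(C)$ of the picked cliques are pairwise disjoint. If a tight clique exists whenever one is needed, then the union of the picked cliques is an optimal solution, of weight $y(V)$.
\end{lemma}

The \emph{greedy cover} is defined by
\begin{equation}\label{eq:greedy}
y(v)=\max\Bigl\{0,\ \max\bigl\{w(C)-y(T(C)\setminus\{v\}) : C\text{ a clique},\ \max C=v\bigr\}\Bigr\}.
\end{equation}
The right side involves $y$ only on proper descendants of $v$. By construction, $y$ is a cover, it is integral if $w$ is, and every $v$ with $y(v)>0$ has a tight clique. It therefore suffices to compute $y$ and these cliques. From now on, $y$ is the greedy cover unless stated otherwise.

The first step is to take the ancestors of $u$ out of the optimization. For $v\in K(u)$, let
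\[
F(u,v)=\max\bigl\{w(C)-y(T(C)\setminus A(u)) : C\subseteq K(u)\cap\{1,\dots,v\}\bigr\}.
\]

\begin{lemma}\label{lem:rec}
For every vertex $v$,
\begin{equation}\label{eq:rec}
y(v)=\max\Bigl\{0,\ \max_{u\in T(v)}\bigl(F(u,v)-y(P(u,v)\setminus\{v\})\bigr)\Bigr\}.
\end{equation}
If $y(v)>0$, then a pair $(u,C)$ attains the right side exactly when $C$ is tight for $v$.
\end{lemma}
\begin{proof}
Let $u\in T(v)$, and let $C\subseteq K(u)$ be nonempty with $x=\max C\le v$. The subtree $T(C)$ contains $u$ and has top $x$, so $T(C)\cap A(u)=P(u,x)$. The contribution of $(u,C)$ to the right side is therefore
\[
\bigl[w(C)-y(T(C))\bigr]+\bigl[y(P(u,x))-y(P(u,v)\setminus\{v\})\bigr].
\]
The first bracket is at most $0$. The second equals $y(v)$ if $x=v$, and is at most $0$ otherwise. The empty set contributes at most $0$. Thus no contribution exceeds $y(v)$, and for $y(v)>0$ equality means that $C$ is tight for $v$. Such a clique exists and occurs with $u=\min C$.
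\end{proof}

For a fixed $u$, the values $F(u,v)$ maximize one function over growing sets. They can be computed together. This is an instance of parametric minimum cut~\cite{ggt}, and we include the short binary search argument, in the style of Hochbaum~\cite{hochbaum}.

\begin{lemma}\label{lem:prefix}
Let $H$ be a bipartite graph with sides $L=\{a_1,\dots,a_k\}$ and $R$, where $R$ has no isolated vertex. Let $w$ and $y$ be nonnegative weights on $L$ and $R$, and put $f(C)=w(C)-y(N_H(C))$. Among the subsets of $\{a_1,\dots,a_j\}$ maximizing $f$ there is a largest one, $D_j$, and $D_0\subseteq D_1\subseteq\dots\subseteq D_k$. This chain and all values $f(D_j)$ can be found with $\lceil\log_2(k+1)\rceil$ maximum flow computations, and linear time for each. Every network consists of a subgraph of $H$, a source, and a sink.
\end{lemma}
\begin{proof}
The function $f$ is supermodular. If $D$ is a maximizer for $j$ and $D'$ is a maximizer for $j'\ge j$, then
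\[
f(D\cup D')\ge f(D')+f(D)-f(D\cap D')\ge f(D').
\]
This proves both the existence of $D_j$ and the inclusions.

One largest maximizer is found by the selection network of Rhys~\cite{rhys}. Join the source to each $a\in L$ with capacity $w(a)$, and join each $b\in R$ to the sink with capacity $y(b)$. Direct the edges of $H$ toward $R$ with capacity $w(L)+1$. The cheapest cut whose source side meets $L$ in $C$, and which cuts no edge of $H$, has capacity $w(L)-f(C)$. The minimum cut with the largest source side thus gives the largest maximizer.

Put $D_{k+1}=L$. For $a\in L$, let $\tau(a)$ be the first $j$ with $a\in D_j$. For $b\in R$, let $\tau(b)$ be the first $j$ with $b\in N_H(D_j)$. We maintain a partition of $\{1,\dots,k+1\}$ into intervals, initially a single one, and we know for each vertex which interval contains its $\tau$-value.

Consider an interval $[i,j]$ with $i<j$, and let $h=\lfloor(i+j)/2\rfloor$. Its vertices are $L'=D_j\setminus D_{i-1}$ and $R'=N_H(D_j)\setminus N_H(D_{i-1})$. For $X\subseteq L'$,
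\[
f(D_{i-1}\cup X)=f(D_{i-1})+w(X)-y(N_H(X)\cap R').
\]
Since $D_{i-1}\subseteq D_h\subseteq D_j$, the set $D_h\setminus D_{i-1}$ is the largest maximizer of the selection problem on $L'\cap\{a_1,\dots,a_h\}$ and $R'$. It tells us which vertices of $L'\cup R'$ have $\tau\le h$. The problems of different intervals are vertex-disjoint, so one flow solves them all and halves every interval. When $\tau$ is known, prefix sums give the values $f(D_j)$.
\end{proof}

We cannot apply the lemma just once per vertex $u$, because the required values of $y$ are not all available in time. We apply it once per heavy path instead. We use two flow algorithms.
\begin{itemize}
\item With $M$ arcs and polynomially bounded integer capacities, a maximum flow can be found deterministically in $M^{1+o(1)}$ time~\cite{brand}.
\item In a bipartite network with $M$ arcs and $k$ nodes on the smaller side, $O(kM+k^3)$ arithmetic operations suffice for arbitrary capacities~\cite{aost}.
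\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Delete the vertices of nonpositive weight and treat the remaining components separately. Link each non-leaf of the tree to a child with the most descendants. The links partition the tree into \emph{heavy paths}, and each $A(u)$ meets at most $1+\log_2n$ of them~\cite{st}. Process the heavy paths in increasing order of their tops, each from bottom to top. When a path with top $h$ is started, $y$ is known on all descendants of $h$ outside that path.

Suppose we reach a vertex $v$ of this path. For every $u\in T(v)$ such that $v$ is the smallest vertex of $K(u)$ on the path, apply Lemma~\ref{lem:prefix} to
\[
L=K(u)\cap\{1,\dots,h\}\ \text{in increasing order},\qquad R=T(L)\setminus A(u),
\]
where $x\in L$ is adjacent to $t\in R$ if $t\in T(x)$. The weights on $R$ are known. Indeed, $R$ consists of descendants of $h$. The only unprocessed ones are those of $P(v,h)$, and these belong to $A(u)$.

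The lemma gives $F(u,x)$ and a maximizer for every $x\in K(u)$ on the path. Hence $F(u,v)$ is now known for all $u\in T(v)$. We evaluate~\eqref{eq:rec} and, if $y(v)>0$, record a maximizing clique, which is tight for $v$. Each path sum in~\eqref{eq:rec} takes $O(\log n)$ time with prefix sums on the heavy paths. At the end, Lemma~\ref{lem:pick} gives an optimal solution in $O(m)$ further time.

Each $u$ causes $O(\log n)$ applications of Lemma~\ref{lem:prefix}, and hence $O(\log^2n)$ flows. Each network has $O(n)$ nodes and $O(m)$ arcs. For integer weights its capacities are integers at most $w(V)+1$, so the first flow algorithm gives $nm^{1+o(1)}$. One side of a network for $u$ has at most $|K(u)|+1$ nodes, and $|K(u)|^2=O(m)$ because $K(u)$ is a clique. The second flow algorithm therefore uses $O(\log^2n)\sum_u|K(u)|\,m=O(m^2\log^2n)$ operations in total.
\end{proof}

\section{Unweighted chordal graphs}

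Let all weights be $1$. Then $y$ takes only the values $0$ and $1$. Indeed, if $\max C=v$, then $T(C\setminus\{v\})\subseteq T(C)\setminus\{v\}$, and so $y(T(C)\setminus\{v\})\ge|C|-1$. This already makes the networks small.

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}(ii)]
Run the algorithm of Section~\ref{sec:weighted}. For each vertex $x$, maintain the list of the processed vertices $t\in T(x)$ with $y(t)=1$. This takes $O(m)$ time overall.

When applying Lemma~\ref{lem:prefix} for $u$, omit from $L$ every $x$ whose list is longer than $|K(u)|$. Such an $x$ belongs to no tight clique inside $K(u)$, so~\eqref{eq:rec} remains valid by Lemma~\ref{lem:rec}. Omit also the vertices of $R$ that have weight $0$ or become isolated. What remains has $O(|K(u)|^2)$ edges. It can be built from the lists within the same bound, using constant-time ancestor tests. The total time is $m^{o(1)}\sum_u|K(u)|^2\le(\kappa m)^{1+o(1)}$, and $\kappa=O(\sqrt m)$.
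\end{proof}

We turn to part (i). Call $Z\subseteq V$ \emph{feasible} if $|T(C)\setminus Z|\ge|C|$ for every clique $C$, that is, if the indicator function of $V\setminus Z$ is a cover. Subsets of feasible sets are feasible.

\begin{proposition}\label{prop:scan}
Start with $Z=\emptyset$, and for $v=1,\dots,n$ add $v$ to $Z$ if $Z\cup\{v\}$ is feasible. The result is $\{v:y(v)=0\}$.
\end{proposition}
\begin{proof}
Suppose that $Z=\{x<v:y(x)=0\}$ when $v$ is reached. If $y(v)=0$, then $Z\cup\{v\}$ is feasible because $y$ is a cover. If $y(v)=1$, then a clique $C$ tight for $v$ has $|T(C)\setminus(Z\cup\{v\})|=|C|-1$.
\end{proof}

By Hall's theorem, feasibility amounts to one matching problem for each $K(u)$. The difficulty is that $K(u)$ may omit many vertices of $K(p(u))$, so these problems can be far apart. However, it gains only one vertex. We may thus keep all the omitted vertices, provided we give them one new common neighbor.

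Let $V'=\{x':x\in V\}$ be a copy of $V$. Define a bipartite graph $B$ with left side $V$ and right side $V\cup V'$. The left vertex $v$ is adjacent to every $t\in T(v)$, and to every $x'$ with $v\in A(x)\setminus K(x)$. Write $A(u)'=\{x':x\in A(u)\}$. Call $(u,Z)$ \emph{good} if $B$ has a matching of the left set $A(u)$ into $(V\setminus Z)\cup A(u)'$.

\begin{lemma}\label{lem:good}
A set $Z$ is feasible if and only if $(u,Z)$ is good for every $u$. More precisely, suppose that $u=n$ or that $(p(u),Z)$ is good. Then $(u,Z)$ is good if and only if $|T(C)\setminus Z|\ge|C|$ for all $C\subseteq K(u)$.
\end{lemma}
\begin{proof}
It suffices to prove the second statement; the first follows by induction from the root, since every clique lies in some $K(u)$.

A vertex $v\in K(u)$ has no neighbor in $A(u)'$. Indeed, if $x\in A(u)$ and $v\in A(x)$, then $x\in P(u,v)$, and $v\in K(x)$ by Proposition~\ref{prop:tree}(i). So for $C\subseteq K(u)$, Hall's condition reads exactly $|T(C)\setminus Z|\ge|C|$.

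Every other set $X\subseteq A(u)$ satisfies Hall's condition. Such a set exists only for $u\ne n$. It meets $A(u)\setminus K(u)$, so it has the neighbor $u'$. Moreover, $X\setminus\{u\}\subseteq A(p(u))$ has at least $|X|-1$ neighbors in $(V\setminus Z)\cup A(p(u))'$, and this set does not contain $u'$.
\end{proof}

The matching problem of $u$ differs from that of its parent only in the two vertices $u$ and $u'$. The next lemma exploits this. Its recursion follows the lazy-update method of algebraic matching algorithms, in particular that of Harvey~\cite{harvey}. Vectors are regarded as labeled, so equal vectors may be distinct elements.

\begin{lemma}\label{lem:algebra}
Let $J_1,\dots,J_\ell$ be linearly independent sets of vectors of dimension $O(\ell)$, with $|J_i\mathbin{\triangle}J_{i+1}|\le2$ for all $i<\ell$. Let $b_1,\dots,b_\ell$ be further vectors. For $j=1,\dots,\ell$ in turn, say that test $(i,j)$ \emph{passes} if $J_i$, $b_j$, and the previously accepted vectors are together independent. \emph{Accept} $b_j$ if test $(i,j)$ passes for every $i$. The outcomes of all $\ell^2$ tests can be computed with $O(\ell^\omega)$ field operations.
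\end{lemma}
\begin{proof}
A matrix with columns indexed by a set $W$ of vectors \emph{represents $W$ modulo $U$} if a linear combination of its columns vanishes exactly when the same combination of $W$ lies in the span of $U$.

We use one operation. Given a representation modulo $U$ and disjoint column sets $X$ and $W$, keep these columns, put $X$ first, and compute a row echelon form. Then delete the columns of $X$, the rows with a pivot in $X$, and the zero rows. The result represents $W$ modulo $U\cup X$ and has at most $|W|$ rows. On a matrix with $O(s)$ rows and columns this costs $O(s^\omega)$ operations~\cite{kg}.

By repeating $J_\ell$ and appending zero vectors $b_j$, assume that $\ell$ is a power of two. Repeated halving of $\{1,\dots,\ell\}$ gives the dyadic intervals. For such an interval $\alpha$, put
\[
U_\alpha=\bigcap_{i\in\alpha}J_i,\qquad W_\alpha=\Bigl(\bigcup_{i\in\alpha}J_i\Bigr)\setminus U_\alpha.
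\]
Then $|W_\alpha|\le2|\alpha|$, and all these sets can be listed in $O(\ell^2)$ time. If $\alpha'$ is a half of $\alpha$, then $U_\alpha\subseteq U_{\alpha'}$, and both $U_{\alpha'}\setminus U_\alpha$ and $W_{\alpha'}$ lie in $W_\alpha$.

For dyadic intervals $\alpha,\beta$ of the same length $s$, let $M(\alpha,\beta)$ be a matrix with at most $3s$ rows that represents
\[
W_\alpha\cup\{b_j:j\in\beta\}\quad\text{modulo}\quad U_\alpha\cup\{b_j\text{ accepted}:j<\min\beta\}.
\]
One elimination gives this matrix for $s=\ell$. We describe a recursive procedure that receives $\beta$ and the matrices $M(\alpha,\beta)$ for all $\alpha$ of the same length, and decides all tests $(i,j)$ with $j\in\beta$.

If $s=1$, then $M(\{i\},\{j\})$ has a single column. As $J_i$ and the previously accepted vectors are independent, test $(i,j)$ passes exactly when this column is nonzero.

Otherwise, let $\beta_1,\beta_2$ be the halves of $\beta$, in order. For each half $\alpha'$ of each $\alpha$, obtain $M(\alpha',\beta_1)$ from $M(\alpha,\beta)$ by the operation above with $X=U_{\alpha'}\setminus U_\alpha$. Recurse on $\beta_1$. Next obtain each $M(\alpha',\beta_2)$ from $M(\alpha,\beta)$ in the same way, adding to $X$ the vectors accepted in $\beta_1$. Recurse on $\beta_2$.

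There are $(\ell/s)^2$ pairs of intervals of length $s$, and each costs $O(s^\omega)$. Since $\omega>2$, the sum of $\ell^2s^{\omega-2}$ over $s=1,2,4,\dots,\ell$ is $O(\ell^\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}(i)]
Choose a prime $q>n^4$ with $O(\log n)$ bits. We take it large enough not to divide the denominators of a fixed rational matrix multiplication scheme. We use the usual algebraic encoding of matchings~\cite{edmonds}. For each $v\in V$, let $a_v\in\mathbb F_q^{V\cup V'}$ have independent, uniformly random nonzero entries at the neighbors of $v$ in $B$, and zeros elsewhere. With $e_t$ denoting the unit vectors, put
\[
I_u=\{a_v:v\in A(u)\}\cup\{e_{x'}:x\notin A(u)\}.
\]
The set $I_u\cup\{e_z:z\in Z\}$ is independent exactly when the rows $a_v$, $v\in A(u)$, are independent on the columns $(V\setminus Z)\cup A(u)'$. This always holds for $Z=\emptyset$, since the submatrix on the columns $A(u)$ is triangular with nonzero diagonal.

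Expanding a nonzero maximal minor shows that independence implies that $(u,Z)$ is good. Conversely, if a fixed pair $(u,Z)$ is good, some maximal minor is a nonzero polynomial of degree at most $n$ in the random entries. By the Schwartz--Zippel lemma~\cite{schwartz}, independence then fails with probability at most $n/(q-1)$.

We have $|I_u\mathbin{\triangle}I_{p(u)}|=2$. List the sets $I_u$ along a depth-first walk of the tree, which has $2n-1$ steps counting its start. Apply Lemma~\ref{lem:algebra} to this list, with $b_v=e_v$ for $v\le n$ and zero vectors afterward. This takes $O(n^\omega)$ time.

Let $Z$ be the set of accepted vertices. By Lemma~\ref{lem:good}, $Z$ is feasible for every choice of the random entries, so the indicator function $\hat y$ of $V\setminus Z$ is a cover. The scan in Proposition~\ref{prop:scan} is deterministic and involves $n^2$ pairs. With probability at least $1-n^3/(q-1)\ge1/2$, independence agrees with goodness on all of them. In that case our computation follows this scan, and we call the run \emph{correct}.

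It remains to find a solution. We carry out the scan of Lemma~\ref{lem:pick} for $\hat y$. When a clique tight for $v$ is needed, let $u$ be the largest vertex whose set $I_u$ failed the test with $e_v$, and put $L_v=K(u)\cap\{1,\dots,v\}$. We look for a set $C\subseteq L_v$ with
\begin{equation}\label{eq:violator}
|T(C)\setminus(Z\cup\{v\})|<|C|.
\end{equation}
Since $Z$ is feasible, such a set satisfies $v\in T(C)$ and $|T(C)\setminus Z|=|C|$. As $C\subseteq\{1,\dots,v\}$, it contains $v$, and it is tight for $v$. If $v\notin L_v$, or if one selection network shows that no such set exists, we restart with new random entries. Otherwise we pick $C$. By Lemma~\ref{lem:pick}, a run that finishes outputs an optimal solution.

A correct run finishes. To see this, let $Z_v=(Z\cap\{1,\dots,v-1\})\cup\{v\}$. By the choice of $u$, the pair $(u,Z_v)$ is not good, while $u=n$ or $(p(u),Z_v)$ is good. Lemma~\ref{lem:good} gives $C'\subseteq K(u)$ with $|T(C')\setminus Z_v|<|C'|$. Let $C=C'\cap\{1,\dots,v\}$. Each vertex of $C'\setminus C$ lies in $T(C')\setminus Z_v$ but not in $T(C)$. Hence $C$ satisfies~\eqref{eq:violator}.

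Finally, the network for $v$ has size $O(\sum_{x\in L_v}|T(x)|)$. If $C$ is picked for $v$, then $L_v\subseteq T(v)\subseteq T(C)$. By Lemma~\ref{lem:pick}, these sets $L_v$ are pairwise disjoint. The networks of one run thus have total size $O(m)$ and are solved in $m^{1+o(1)}=O(n^\omega)$ time. The expected number of runs is at most two.
\end{proof}

\section{Theorem~\ref{thm:dual}: Duality and a compact formulation}\label{sec:dual}

The clusters of a solution correspond to disjoint subtrees, so every cover bounds $\psi(G)$ from above. Tight cliques, picked from the root downward, attain this bound; this is the second phase of Frank's algorithm~\cite{frank}. The linear formulation follows by decomposing a fractional point into level sets. We use only Proposition~\ref{prop:tree} and the definition~\eqref{eq:greedy}, and the weights may be arbitrary real numbers.

\begin{proof}[Proof of Lemma~\ref{lem:pick}]
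Suppose that $C$ is picked for $v$, that $C'$ is picked for $x>v$, and that $t\in T(C)\cap T(C')$. Both $v$ and $x$ are ancestors of $t$, so $v\in P(t,x)\subseteq T(C')$. This contradicts the rule for picking. The sets $T(C)$ are therefore disjoint, and by Proposition~\ref{prop:tree}(iii) the union $S$ of the picked cliques is a solution.

If the scan finishes, these sets contain every vertex with $y(v)>0$. By tightness, $w(S)=\sum_Cy(T(C))=y(V)$. The clusters $C$ of any other solution also have disjoint sets $T(C)$, so its weight is at most $\sum_Cy(T(C))\le y(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $y$ be the greedy cover, so that $y(V)=\psi(G)$.

For (i), a clique $Q_i$ meets at most one cluster of a solution, so every admissible family has $k\ge\psi(G)$. Conversely, take $y(t)$ copies of $K(t)$ for each $t$. A clique $C$ meets exactly $y(T(C))\ge w(C)$ of them.

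For (ii), use nonnegative variables $\xi_{u,v}$ for $v\in K(u)$ and $\zeta_{u,t}$ for $u,t\in V$, subject to
\[
x_v=\sum_{u\in T(v)}\xi_{u,v}\quad(v\in V),\qquad
\xi_{u,v}\le\zeta_{u,t}\quad(u,t\in T(v)),\qquad
\sum_{u\in V}\zeta_{u,t}\le1\quad(t\in V).
\]
There are $O(n^2+\sum_v|T(v)|^2)=O(nm)$ constraints. Given a solution, for each cluster $C$ let $u=\min C$, and set $\xi_{u,v}=1$ for $v\in C$ and $\zeta_{u,t}=1$ for $t\in T(C)$. With all other $\xi$ and $\zeta$ equal to zero, this is a feasible point whose $x$ is the incidence vector of the solution.

Conversely, consider any feasible point and any real weights $w$. For $0\le\theta<1$, the set $C_{u,\theta}=\{v\in K(u):\xi_{u,v}>\theta\}$ is a clique, and $\zeta_{u,t}>\theta$ for every $t\in T(C_{u,\theta})$. Therefore
\[
\sum_vw(v)x_v=\sum_u\int_0^1w(C_{u,\theta})\,d\theta
\le\sum_u\int_0^1y(T(C_{u,\theta}))\,d\theta
\le\sum_ty(t)\sum_u\zeta_{u,t}\le\psi(G).
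\]
No hyperplane separates $x$ from the convex hull of the incidence vectors of solutions, so $x$ belongs to it.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{aost} R. K. Ahuja, J. B. Orlin, C. Stein, and R. E. Tarjan. Improved algorithms for bipartite network flow. \emph{SIAM J. Comput.} 23, 1994.
\bibitem{alman} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA}, 2025.
\bibitem{aprile} M. Aprile, M. Drescher, S. Fiorini, and T. Huynh. A tight approximation algorithm for the cluster vertex deletion problem. \emph{Math. Program.} 197, 2023.
\bibitem{brand} J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, and A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. \emph{FOCS}, 2023.
\bibitem{cameron} K. Cameron and P. Hell. Independent packings in structured graphs. \emph{Math. Program.} 105, 2006.
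\bibitem{cao18} Y. Cao, Y. Ke, Y. Otachi, and J. You. Vertex deletion problems on chordal graphs. \emph{Theoret. Comput. Sci.} 745, 2018.
\bibitem{caoli} Y. Cao and P. Li. Cluster vertex deletion on chordal graphs. arXiv:2604.20457, 2026.
\bibitem{chakraborty} D. Chakraborty, L. S. Chandran, S. Padinhatteeri, and R. R. Pillai. $s$-Club cluster vertex deletion on interval and well-partitioned chordal graphs. \emph{Discrete Appl. Math.}, 2024. arXiv:2210.07699.
\bibitem{cmt} J. Chuzhoy, R. Mosenzon, and O. Trabelsi. Faster algorithms for global minimum vertex-cut in directed graphs. arXiv:2512.24355.
\bibitem{plex3} A. Dupont-Bouillard. A column generation algorithm for finding co-3-plexes in chordal graphs. arXiv:2604.00721, 2026.
\bibitem{plex2} A. Dupont-Bouillard, P. Fouilhoux, R. Grappe, and M. Lacroix. Extended formulations for the maximum weighted co-2-plex problem. arXiv:2512.07592, 2025.
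\bibitem{edmonds} J. Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards} 71B, 1967.
\bibitem{fiorini} S. Fiorini, J. P. Gollin, T. Huynh, S. Keil, O. Kwon, S. Oum, R. Sharma, and S. Weltge. Combinatorial optimization with bounded subdeterminants. arXiv:2611.13065, 2026.
\bibitem{frank} A. Frank. Some polynomial algorithms for certain graphs and hypergraphs. \emph{Proc. Fifth British Combinatorial Conference}, 1976.
\bibitem{ggt} G. Gallo, M. D. Grigoriadis, and R. E. Tarjan. A fast parametric maximum flow algorithm and applications. \emph{SIAM J. Comput.} 18, 1989.
\bibitem{harvey} N. J. A. Harvey. Algebraic algorithms for matching and matroid problems. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{hochbaum} D. S. Hochbaum. An efficient algorithm for image segmentation, Markov random fields and related problems. \emph{J. ACM} 48, 2001.
\bibitem{hsieh} S.-Y. Hsieh, H.-O. Le, V. B. Le, and S.-L. Peng. On the $d$-claw vertex deletion problem. \emph{Algorithmica} 86, 2024.
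\bibitem{kg} W. Keller-Gehrig. Fast algorithms for the characteristic polynomial. \emph{Theoret. Comput. Sci.} 36, 1985.
\bibitem{openai} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
\bibitem{rhys} J. M. W. Rhys. A selection problem of shared fixed costs and network flows. \emph{Management Sci.} 17, 1970.
\bibitem{rtl} D. J. Rose, R. E. Tarjan, and G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{schwartz} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27, 1980.
\bibitem{st} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26, 1983.
\end{thebibliography}

\end{document}
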